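\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\Zee{\mathbb{Z}}
\def\scrO{\mathcal{O}}
\def\Pic{\operatorname{Pic}}
\def\Nm{\operatorname{Nm}}
\def\adj{\operatorname{adj}}
\def\Ct{\widetilde{C}}

\title{Cubic Threefolds and Triple Points of Theta Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The intermediate Jacobian $JX$ of a smooth complex cubic threefold $X\subset\Pee^4$ is a
principally polarized abelian variety of dimension five. Clemens and Griffiths \cite{CG}
used its theta divisor to show that $X$ is irrational and can be recovered from $JX$. Both
facts are explained by a theorem of Mumford \cite{MumPrym}, a full proof of which is in
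\cite{BeauSing}:

\begin{main}\label{mumford}
The theta divisor of $JX$ is singular at exactly one point. This is a triple point, and its
projectivized tangent cone is projectively equivalent to $X$.
\end{main}

The purpose of this paper is to give a short proof of the converse, which is due to
Casalaina-Martin and Friedman \cite{CMF}:

\begin{main}\label{mainthm}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension five such that
$\Theta$ has exactly one singular point, of multiplicity three. Then $(A,\Theta)$ is
isomorphic to the intermediate Jacobian of a smooth cubic threefold.
\end{main}

The proof in \cite{CMF} writes $A$, following Beauville \cite{BeauPrym}, as the Prym variety
of a double cover of a stable curve $C$ of genus six, and shows that $C$ is a plane quintic.
It uses a second order obstruction calculus for multiplicities of Prym theta divisors, a
Clifford theorem for reducible curves, a case analysis of theta characteristics on partial
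normalizations of $C$, and Shokurov's theorem on Prym varieties which are Jacobians. It then
constructs a smooth cubic from a nodal quintic. Casalaina-Martin \cite{CM} extended this
analysis to classify all triple points in dimension five, a stronger result which we do not
reprove. Building on both papers, Casalaina-Martin and Laza \cite{CML} determined all limits
of intermediate Jacobians of cubic threefolds.

We start from the same double cover, but we never determine $C$, and so we need none of the
steps just listed. The main observation is that it is enough to \emph{approximate} $A$ by
intermediate Jacobians. A general fiber of the Gauss map of the theta divisor of $JX$ is the
image of the $72$ roots of $E_6$ under a homomorphism. Since this root system is
irreducible, if one of the $72$ points falls into the triple point in the limit, then all of
them do, which is impossible. So the Gauss map of $\Theta$ still has degree $72$. This forces
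the tangent cone at the triple point to be a smooth cubic, and $A$ is its intermediate
Jacobian by continuity.

The approximation comes from a count of parameters. The triple point gives a theta
characteristic on the double cover with three invariant sections. Keeping these sections
imposes at most $3$ conditions on the $15$ moduli of the cover. The curves with three such
sections, other than smooth plane quintics, depend on at most $11$ parameters. Hence $C$ can
be deformed to a smooth plane quintic.

Section 1 treats the Gauss map and the passage to the limit, and makes no use of double
covers. Section 2 carries out the deformation. In Section 3 we recall the classical
construction of a cubic threefold from a smooth plane quintic and conclude.

Several ingredients are borrowed. The description of the Gauss map of $JX$ by pairs of skew
lines is from \cite[\S13]{CG}; for its degree and its relation to $E_6$ see
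Kr\"amer \cite{Kr}, and for the effect of singular points on the degree of a Gauss map see
\cite{CGS}. Lemma~\ref{MH} is an equivariant form of arguments of Mumford \cite{MumTheta}
and Harris \cite{Harris}. The use of parity, as in Lemma~\ref{odd}, was suggested for smooth
$C$ by Smith and Varley, as reported at the end of \cite[\S2]{CMF}. The double zero in the
proof of Proposition~\ref{three} is an observation from \cite[\S3.4]{CMF}. What we believe
to be new is the root system argument of Theorem~\ref{closed} and its combination with the
parameter count. No result of \cite{CMF}, \cite{CM} or \cite{CML} is assumed.

\section{Gauss maps}

\subsection{Preliminaries}

Let $(A,\Theta)$ satisfy the hypothesis of Theorem~\ref{mainthm}. Write $A=V/\Lambda$ and
translate $\Theta$ so that its singular point is $0$. Let $\theta$ be a theta function on
$V$ defining $\Theta$, and let $F$ be the cubic leading term of $\theta$ at $0$. The Gauss
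map
$$\gamma\colon \Theta-\{0\}\to \Pee(V^*)$$
sends $x$ to the hyperplane $T_x\Theta\subset V$. The divisor $\Theta$ is connected and
normal, hence irreducible, and $\gamma$ is dominant because $\Theta$ is ample
\cite[\S4.4]{BL}. Thus a general fiber of $\gamma$ is finite, reduced and nonempty.

\begin{lemma}\label{degree}
We have $\deg\gamma\leq 72$, with equality if and only if the cubic $\{F=0\}\subset\Pee(V)$
is smooth.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_4\in V$ be general and let $H$ be their span. The equations
\begin{equation}\label{fiber}
\theta=\partial_{v_1}\theta=\dots=\partial_{v_4}\theta=0
\end{equation}
define the reduced fiber $\gamma^{-1}(H)$ together with a scheme supported at $0$, of length
$m$, say. The restrictions of the $\partial_{v_i}\theta$ to $\Theta$ are sections of
$\scrO_\Theta(\Theta)$, so
$$\deg\gamma+m=\Theta^5=120.$$
The five equations vanish at $0$ to orders $3,2,2,2,2$. Hence $m\geq 48$, with equality if
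and only if their leading terms $F,\partial_{v_1}F,\dots,\partial_{v_4}F$ have no common
zero in $\Pee(V)$ \cite[\S12.4]{Fulton}. A singular point of the cubic is such a zero. If
the cubic is smooth, a common zero is a point at which $\Pee(H)$ is tangent to it, and for
general $H$ there is none.
\end{proof}

\subsection{The case of a cubic threefold}

Let $X\subset\Pee^4$ be a smooth cubic threefold, let $S$ be its Fano surface of lines, and
write $JX=V/\Lambda$. Denote by $[z]\in JX$ the Abel--Jacobi image of a one-cycle $z$ of
degree zero. We use the following classical facts \cite[\S\S10--13]{CG}, \cite{BeauSing}.
\begin{enumerate}
\item[(i)] The image of the map $S\times S\to JX$, $(\ell,\ell')\mapsto[\ell-\ell']$, is the
theta divisor with singular point $0$.
\item[(ii)] There is an identification $\Pee(V)=\Pee^4$ under which, for fixed $\ell'$, the
differential at $\ell$ of $\ell\mapsto[\ell-\ell']$ has as its image the two-dimensional
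subspace of $V$ corresponding to $\ell$.
\item[(iii)] The pairs of lines which are not skew form a closed subset of $S\times S$ of
dimension three.
\end{enumerate}
Let $\Gamma$ be the root lattice of type $E_6$ and let $R\subset\Gamma$ be its set of $72$
roots.

\begin{lemma}\label{roots}
For a general hyperplane $H\subset V$, there is a homomorphism $\phi\colon\Gamma\to JX$
which maps $R$ bijectively onto $\gamma^{-1}(H)$.
\end{lemma}

\begin{proof}
The cubic surface $Y=X\cap\Pee(H)$ is smooth, and the lattice $K_Y^\perp\subset\Pic Y$ of
classes of degree zero is $\Gamma$ with the sign of the form reversed. Let $\phi$ be the
Abel--Jacobi map on this lattice. By (i), (iii) and the generality of $H$, every
$x\in\gamma^{-1}(H)$ has the form $[\ell-\ell']$ with $\ell,\ell'$ skew. By (ii), both lines
lie in $\Pee(T_x\Theta)=\Pee(H)$, and hence on $Y$. There $(\ell-\ell')^2=-2$, so
$\ell-\ell'$ is a root. Thus $\gamma^{-1}(H)\subseteq\phi(R)$. This suffices, because
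$\gamma^{-1}(H)$ has $72$ points by Theorem~\ref{mumford} and Lemma~\ref{degree}.
\end{proof}

\subsection{Limits}

Let $\mathcal{A}_5$ be the moduli space of principally polarized abelian fivefolds, with its
classical topology.

\begin{theorem}\label{closed}
Let $(A,\Theta)$ satisfy the hypothesis of Theorem~\ref{mainthm}. Suppose that it is the
limit in $\mathcal{A}_5$ of intermediate Jacobians $JX_n$ of smooth cubic threefolds. Then
the cubic $X=\{F=0\}$ is smooth and $(A,\Theta)\cong JX$.
\end{theorem}

\begin{proof}
Choose period matrices $\Omega_n\to\Omega$ for $JX_n$ and $A$, so that all these tori are
quotients of $V=\Cee^5$. Let $\vartheta$ be Riemann's theta function, and choose a bounded
sequence $p_n\in V$ such that $p_n$ is a singular point of $\vartheta(\Omega_n,\cdot)=0$.
After passing to a subsequence, $p_n$ converges to a singular point $p$ of
$\vartheta(\Omega,\cdot)=0$. We may take $\theta(z)=\vartheta(\Omega,z+p)$, and then the
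functions $\theta_n(z)=\vartheta(\Omega_n,z+p_n)$ converge to $\theta$ locally uniformly.
Let $\gamma_n$ be the Gauss map of the divisor of $\theta_n$ in $JX_n$.

Avoiding countably many proper subvarieties of $\Pee(V^*)$, choose a hyperplane $H$ which is
general for $A$ and for every $JX_n$. Let $\phi_n\colon\Gamma\to JX_n$ be given by
Lemma~\ref{roots}. The period matrices identify all our tori with the compact group
$\mathbb{R}^{10}/\Zee^{10}$, so we may assume that $\phi_n$ converges to a homomorphism
$\phi\colon\Gamma\to A$. The equations \eqref{fiber} pass to the limit, and therefore
$$\phi(R)\subseteq\gamma^{-1}(H)\cup\{0\}.$$
Each $x\in\gamma^{-1}(H)$ is a nondegenerate solution of \eqref{fiber}. By the implicit
function theorem, a small neighborhood of $x$ contains exactly one point of
$\gamma_n^{-1}(H)$ for large $n$, and this point tends to $x$. Since $\phi_n$ maps the finite
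set $R$ bijectively onto $\gamma_n^{-1}(H)$, we conclude:
\begin{equation}\label{unique}
\text{each point of $\gamma^{-1}(H)$ is the image under $\phi$ of exactly one root.}
\end{equation}

Let $r,s$ be roots with $\phi(r)=0$ and $\phi(s)\neq0$. The reflection $s-(s,r)r$ is a root
with the same image as $s$, so $(s,r)=0$ by \eqref{unique}. Thus the roots in $\ker\phi$ are
orthogonal to the roots outside $\ker\phi$. There are roots outside $\ker\phi$, since
$\gamma^{-1}(H)$ is nonempty. As $E_6$ is irreducible, no root lies in $\ker\phi$. Now
\eqref{unique} gives $\deg\gamma=72$, and $X$ is smooth by Lemma~\ref{degree}.

Finally, the cubic terms $F_n$ of $\theta_n$ converge to $F$, and $X_n\cong\{F_n=0\}$ by
Theorem~\ref{mumford}. The period map is continuous on the space of smooth cubics, so
$JX_n\to JX$. Since $\mathcal{A}_5$ is Hausdorff, $(A,\Theta)\cong JX$.
\end{proof}

\section{Prym varieties}

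\subsection{Preliminaries}

Let $\Ct$ be a connected nodal curve with an involution $\tau$, and let
$\pi\colon\Ct\to C$ be the quotient map. We call $\pi$ a \textsl{Beauville cover} if $C$ is
stable of genus six, the fixed points of $\tau$ are precisely the nodes, and $\tau$ preserves
both branches at each node. Then $\pi^*\omega_C=\omega_{\Ct}$, and $\pi$ induces bijections
on nodes and on irreducible components. We need the following results, the first two of which
are due to Mumford \cite{MumPrym} when $C$ is smooth.

\begin{theorem}[Beauville \cite{BeauPrym}]\label{beauville}
Let $\pi\colon\Ct\to C$ be a Beauville cover, and put
$$P=\{N\in\Pic\Ct: \Nm N\cong\omega_C,\ h^0(N)\text{ even}\},\qquad
\Xi=\{N\in P: h^0(N)>0\}.$$
\begin{enumerate}
\item[\rm (i)] $P$ is a translate of a five-dimensional abelian subvariety of $\Pic^0\Ct$,
the Prym variety. The theta divisor of $\Ct$ restricts on $P$ to $2\Xi$, and $\Xi$ is a
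principal polarization. The construction works in families.
\item[\rm (ii)] If $N$ is a singular point of $\Xi$ and $H^0(N)$ has a basis $s,t$, then
$s\otimes\tau^*t=t\otimes\tau^*s$.
\item[\rm (iii)] Every principally polarized abelian fivefold which is neither a Jacobian nor
a product is isomorphic to $(P,\Xi)$ for some Beauville cover in which every nonempty proper
subcurve of $C$ meets the rest of $C$ in at least four points.
\end{enumerate}
\end{theorem}

In \cite{BeauPrym}, see \S3 and \S6 for (i) and (4.1) for (ii). Part (iii) combines the
surjectivity of the extended Prym map (\S6) with Theorem 5.4 and Lemma 4.11.

For the rest of this section, $(A,\Theta)$ satisfies the hypothesis of
Theorem~\ref{mainthm}. In dimension five, the theta divisor of a Jacobian or of a product has
a singular locus of positive dimension. So we may write $(A,\Theta)=(P,\Xi)$ as in (iii). Let
$L$ be the singular point of $\Xi$; it is a line bundle of degree $10$ on $\Ct$.

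The involution $N\mapsto\tau^*N=\omega_{\Ct}\otimes N^{-1}$ of $P$ preserves $\Xi$, so it
fixes $L$. Choose a lift of $\tau$ to an involution of $L$. If $e$ generates $L$ on a
$\tau$-stable open set, then $e\cdot\tau(e)$ generates $\Nm L$ on its image. Thus $\Nm L$ is
the invariant part of $\pi_*L^{\otimes2}$, and the condition $\Nm L\cong\omega_C$ amounts to
a $\tau$-equivariant isomorphism
\begin{equation}\label{square}
L^{\otimes2}\cong\omega_{\Ct}.
\end{equation}

\subsection{Deformations}

Let $(B,0)$ be the base of the universal deformation of $(\Ct,\tau)$, that is, the fixed
locus of $\tau$ in the Kuranishi space of $\Ct$. We shrink $B$ freely. It has the following
standard description (cf.\ \cite[\S6]{BeauPrym}). It is a ball of dimension $15$. Near the
$i$th node, the family is $uv=t_i$ with $\tau(u,v)=(-u,-v)$, where the $t_i$ are part of a
coordinate system on $B$. The map from $B$ to the Kuranishi space of $C$ squares the $t_i$
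and preserves the other coordinates.

Consequently every fiber $\pi\colon\Ct_b\to C_b$ is a Beauville cover, and the map
$B\to\overline{\mathcal{M}}_6$, $b\mapsto C_b$, has finite fibers. The dual graph of $C_b$ is
obtained from that of $C$ by contracting edges. By our choice of $C$, it follows that
\begin{equation}\label{reducible}
\text{if $C_b$ is reducible, then it has at least four nodes.}
\end{equation}

Squaring is \'etale on the relative Picard space. Hence $L$ extends, uniquely up to
isomorphism, to a square root $\mathcal{L}$ of the relative dualizing sheaf of the family
$\{\Ct_b\}$. By uniqueness $\tau^*\mathcal{L}\cong\mathcal{L}$. There are two such
isomorphisms compatible with squaring, differing by a sign, and one of them extends the
chosen involution of $L$. Its square is $\pm1$, hence $1$. So each fiber $L_b$ carries an
involution and an equivariant isomorphism as in \eqref{square}. Let $h^+(b)$ and $h^-(b)$ be
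the dimensions of the invariant and anti-invariant parts of $H^0(L_b)$.

\begin{lemma}\label{MH}
The parities of $h^+(b)$ and $h^-(b)$ do not depend on $b$. If $h^+(0)$ is odd, then every
irreducible component of the analytic set
$$Z=\{b\in B:h^+(b)\geq3\}$$
has dimension at least $12$.
\end{lemma}

\begin{proof}
Let $D$ be a $\tau$-stable union of $d$ disjoint sections of the family through smooth
points, with enough of them on each component of $\Ct$ that $H^0(L_b(-D))=0$ for all $b$. By
duality $H^1(L_b(D))=0$. The spaces
$$E_b=H^0\big(L_b(D)/L_b(-D)\big)$$
form a vector bundle $E$ of rank $2d$ on $B$, with the nondegenerate symmetric form
$(s,t)\mapsto\sum_{x\in D_b}\operatorname{Res}_x(st)$. It has two subbundles of rank $d$,
with fibers
$$W_b=H^0(L_b(D)),\qquad U_b=H^0\big(L_b/L_b(-D)\big).$$
Both are isotropic, the first by the residue theorem, and $W_b\cap U_b=H^0(L_b)$.

Since \eqref{square} is equivariant, $\tau$ is an isometry of $E$, and it preserves $W$ and
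$U$. Its eigenbundles $E^\pm$ are therefore nondegenerate. The isotropic subbundles $W^\pm$
and $U^\pm$ have at most half the rank of $E^\pm$, and adding over the two signs shows that
they have exactly half. Moreover $h^\pm(b)=\dim(W_b^\pm\cap U_b^\pm)$.

Trivialize the quadratic bundle $E^\pm$ so that $U^\pm$ is constant. Then $b\mapsto W_b^\pm$
is a holomorphic map to the Grassmannian of maximal isotropic subspaces. This manifold has
two connected components, distinguished by the parity of the dimension of the intersection
with $U^\pm$, which gives the first assertion. In the component where this dimension is odd,
the locus where it is at least three is a Schubert variety of codimension $\binom32=3$. Its
inverse image has codimension at most three at each of its points.
\end{proof}

\subsection{Invariant sections}

\begin{lemma}\label{odd}
The numbers $h^+(b)$ and $h^-(b)$ are odd for all $b$.
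\end{lemma}

\begin{proof}
Let $(P_b,\Xi_b)$ be the Prym variety of $\Ct_b\to C_b$. We have
$\Nm L_b\cong\omega_{C_b}$, and $h^0(L_b)$ is even by Lemma~\ref{MH}, so $L_b\in P_b$. With
$L_b$ as origin, the involution $\tau^*$ of $P_b$ is $-1$. Thus the $\Xi_b$ form a family of
symmetric theta divisors, and they are defined by a theta function with a half-integer
characteristic independent of $b$. This function is odd, because for $b=0$ it vanishes to
order three at the origin. Hence $L_b\in\Xi_b$, that is, $h^+(b)+h^-(b)\geq2$, for all $b$.

For general $b$, the curve $C_b$ is a general smooth curve of genus six, and the two
eigensheaves of $\pi_*L_b$ are theta characteristics on it. A theta characteristic on a
general curve has $h^0\leq1$ (see for instance \cite{Teix}). So $h^+(b)=h^-(b)=1$ for general
$b$, and Lemma~\ref{MH} gives the result.
\end{proof}

\begin{proposition}\label{three}
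One of $h^+(0)$ and $h^-(0)$ is at least three.
\end{proposition}

\begin{proof}
If not, then by Lemma~\ref{odd} the space $H^0(L)$ has a basis consisting of an invariant
section $s_+$ and an anti-invariant section $s_-$. Theorem~\ref{beauville}(ii) gives
$s_+s_-=0$. Let $Y_\pm$ be the union of the components of $\Ct$ on which $s_\pm$ is not
identically zero. These subcurves are nonempty and have no common component. Let $Y_0$ be the
union, possibly empty, of the remaining components, and put
$$a_\pm=\#(Y_\pm\cap Y_0),\qquad c=\#(Y_+\cap Y_-).$$
By our choice of $C$, we have $a_++c\geq4$ and $a_-+c\geq4$.

The section $s_\pm$ vanishes wherever $Y_\pm$ meets the rest of $\Ct$. At a point of
$Y_+\cap Y_-$, write $s_\pm=f_\pm e$, where $e$ is a local generator of $L$ which is an
eigenvector of $\tau$. One of the functions $f_\pm$ is invariant, so it is an even function
on its branch and has at least a double zero. Therefore
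$$\deg L|_{Y_+}+\deg L|_{Y_-}\geq a_++a_-+3c.$$
A connected component $Y$ of $Y_0$ meets $Y_+\cup Y_-$ in $k\geq4$ points, and
$\deg L|_Y=\deg\omega_C|_{\pi(Y)}\geq k-2\geq k/2$. Hence
$\deg L|_{Y_0}\geq\frac12(a_++a_-)$. Adding the two estimates gives the contradiction
$$10=\deg L\geq\tfrac32\big((a_++c)+(a_-+c)\big)\geq12.$$
\end{proof}

Changing the sign of the involution of $L$ if necessary, we assume from now on that
$h^+(0)\geq3$, so that $0\in Z$.

\subsection{Counting parameters}

\begin{theorem}\label{dense}
The pair $(A,\Theta)$ is a limit in $\mathcal{A}_5$ of Prym varieties of \'etale double
covers of smooth plane quintics, each defined by a line bundle $\eta$ of order two with
$h^0(\eta(1))$ odd.
\end{theorem}

\begin{proof}
Let $b\in Z$, and suppose that $C_b$ has at most three nodes. By \eqref{reducible}, the
curves $C_b$ and $\Ct_b$ are irreducible. Choose three linearly independent invariant
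sections of $L_b$. Let $k\leq3$ be the number of nodes at which they all vanish, and let
$\Ct'$ and $C'$ be the normalizations of $\Ct_b$ and $C_b$ at these nodes. On $\Ct'$, the
common zeros of the three sections are smooth points, and there are at least $2k$ of them.
Removing the base divisor gives a $\tau$-invariant morphism $\Ct'\to\Pee^2$, which descends
to a morphism $f\colon C'\to\Pee^2$. We have
$$\deg f^*\scrO(1)\leq5-k,\qquad p_a(C')=6-k,$$
and $f(C')$ is an irreducible curve of degree $e\geq2$. There are two possibilities.

\smallskip
(a) The map $f$ is birational onto its image. Then $6-k\leq\binom{e-1}{2}$ and $e\leq5-k$,
which forces $k=0$ and $e=5$. The curves $C_b$ and $f(C_b)$ have the same arithmetic genus,
so $f$ embeds $C_b$ as a plane quintic. The singular curves of this kind depend on at most
$19-8=11$ moduli.

\smallskip
(b) The map $f$ is not birational onto its image. Then it is a double cover of a smooth
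conic, and $k\leq1$. The curve $C'$ is determined by its branch divisor on $\Pee^1$, which
has degree $14-2k$ and multiplicities at most two. The curve $C_b$ is obtained by gluing $k$
pairs of points of $C'$. So these curves depend on at most $(14-2k)-3+2k=11$ moduli.

\smallskip
The stable curves with at least four nodes also form a subset of dimension $11$ of
$\overline{\mathcal{M}}_6$. Since $B\to\overline{\mathcal{M}}_6$ has finite fibers, there is
an analytic subset $B'\subset B$ of dimension at most $11$ such that every $b\in Z-B'$ is in
case (a) with $C_b$ smooth. By Lemmas~\ref{MH} and~\ref{odd}, every component of $Z$ has
dimension at least $12$. Hence $0$ is a limit of points $b\in Z-B'$, and $(A,\Theta)$ is the
limit of the corresponding $(P_b,\Xi_b)$.

For such $b$ the cover is connected and \'etale, so it is defined by a line bundle $\eta$ of
order two. The invariant part of $\pi_*L_b$ is a line bundle of degree five containing
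$f^*\scrO(1)$, and so equals $\scrO_{C_b}(1)$. The anti-invariant part is then $\eta(1)$, and
$h^0(\eta(1))=h^-(b)$ is odd by Lemma~\ref{odd}.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}

\subsection{Smooth plane quintics}

The following result is classical; see \cite[6.27]{BeauInt} and \cite[Part V]{DS}. We recall
the argument, which is brief because the quintic is smooth.

\begin{proposition}\label{quintic}
Let $C$ be a smooth plane quintic, and let $\eta$ be a line bundle of order two on $C$ with
$h^0(\eta(1))$ odd. Then the Prym variety of the double cover defined by $\eta$ is the
intermediate Jacobian of a smooth cubic threefold.
\end{proposition}

\begin{proof}
The only line bundle of degree five on $C$ with $h^0\geq3$ is $\scrO_C(1)$. So the theta
characteristic $\kappa=\eta(1)$ has $h^0(\kappa)=1$. By \cite[Proposition 4.2]{BeauDet}, such
a theta characteristic has a resolution
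$$0\to\scrO_{\Pee^2}(-2)^2\oplus\scrO_{\Pee^2}(-3)\xrightarrow{\ Q\ }
\scrO_{\Pee^2}(-1)^2\oplus\scrO_{\Pee^2}\xrightarrow{(s_1,s_2,s_3)}\kappa\to0,$$
where $Q$ is a symmetric matrix of forms in $x=(x_0,x_1,x_2)$ and $\det Q$ is an equation of
$C$. Put $y=(u,v,1)^T$. Then $y^TQ(x)y$ is a cubic form in $x_0,x_1,x_2,u,v$. It defines a
threefold $X\subset\Pee^4$ containing the line $\ell=\{x=0\}$.

Suppose that $X$ is singular at a point with $x\neq0$. At this point $Qy=0$ and
$y^T(dQ)y=0$. The first equation shows that $x\in C$ and that the adjugate matrix $\adj Q$ is
a multiple of $yy^T$. The second then gives
$d(\det Q)=\operatorname{tr}(\adj Q\cdot dQ)=0$, contradicting the smoothness of $C$. Suppose
instead that $X$ is singular at a point of $\ell$. After a linear change of $u,v$, this point
is $(u,v)=(1,0)$, and then $Q_{11}$ is identically zero. Thus $\det Q$ lies in the ideal
$(Q_{12},Q_{13})^2$, and $C$ is singular at a common zero of $Q_{12}$ and $Q_{13}$. We
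conclude that $X$ is smooth.

Projection from $\ell$ defines a conic bundle with discriminant curve $C$. By a theorem of
Mumford (see \cite[Appendix C]{CG} and \cite[Proposition 2.8]{BeauInt}), $JX$ is isomorphic,
with its polarization, to the Prym variety of the double cover of $C$ parametrizing the
components of the singular conics. Over a general point of $C$, the two components meet
$\ell$ at the zeros of $Q_{11}u^2+2Q_{12}uv+Q_{22}v^2$. Put $q=Q_{11}Q_{22}-Q_{12}^2$. Along
$C$ the matrix $Q$ has rank two, and its kernel is spanned by $(s_1,s_2,s_3)$, so $\adj Q$ is
locally a unit times $(s_is_j)$. In particular $q$ cuts out the divisor
$2\operatorname{div}(s_3)$ on $C$. The cover is obtained by adjoining a square root of
$q/x_0^2$, so it is defined by the class of
$\operatorname{div}(s_3)-\operatorname{div}(x_0)$. This class is $\kappa(-1)=\eta$.
\end{proof}

\subsection{Conclusion}

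Let $(A,\Theta)$ be a principally polarized abelian fivefold whose theta divisor has exactly
one singular point, of multiplicity three. By Theorem~\ref{dense} and
Proposition~\ref{quintic}, it is a limit of intermediate Jacobians of smooth cubic
threefolds. By Theorem~\ref{closed}, the projectivized tangent cone $X$ to $\Theta$ at its
singular point is a smooth cubic threefold, and $(A,\Theta)\cong JX$. This proves
Theorem~\ref{mainthm}. \qed

\end{document}
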